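\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathrm g}
\newcommand{\ii}{\sqrt{-1}\,}
\renewcommand{\O}{\mathsf O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sectional curvature bounds and powers of null vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol and Mendes that characterizes $\sec\geq k$ and $\sec\leq k$ by the signs of the Weitzenb\"ock curvature terms on traceless symmetric tensors. Their approximation argument is replaced by one application of the Leibniz rule to a tensor power of a null vector. This also yields a sharp estimate in each fixed degree. We then derive their Kulkarni--Nomizu formulae for the curvature terms without counting irreducible representations.
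\end{abstract}

\maketitle

\section{Introduction}

A bound on sectional curvature is an inequality for a quadratic form that is required to hold only on \emph{decomposable} bivectors, so it cannot be read off from the spectrum of the curvature operator. Bettiol and Mendes~\cite{BM} discovered that it can be read off from the spectra of a sequence of other operators, supplied by the Bochner technique. The purpose of this note is to give an elementary explanation of this fact.

An orthogonal representation $\rho$ of $\O(n)$ defines a vector bundle over every Riemannian $n$-manifold. The natural Laplacians on this bundle differ from $\nabla^*\nabla$ by a multiple of an endomorphism $\K(R,\rho)$, called the \emph{curvature term}, which is built algebraically from the curvature operator $R$, see \eqref{eq:K}. Hitchin~\cite{Hitchin} showed that the curvature terms of all irreducible representations together detect positivity of $R$. The main theorem of \cite{BM} states that those on traceless symmetric tensors,
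\[
\K_p(R):=\K(R,\Sym^p_0\R^n),
\]
detect the sign of sectional curvature.

\begin{mainthm}[{Bettiol--Mendes~\cite[Thm.~A]{BM}}]\label{thm:A}
Let $R$ be an algebraic curvature operator on $\R^n$, and let $k\in\R$. Then
\begin{align*}
\sec_R\geq k &\iff \K_p(R-k\id)\succeq0 \ \text{ for every } p\geq2,\\
\sec_R\leq k &\iff \K_p(R-k\id)\preceq0 \ \text{ for every } p\geq2.
\end{align*}
\end{mainthm}

The implications from left to right come from an integral over the unit sphere, see \cite[Prop.~6.6]{HMS}, \cite[Prop.~3.1]{BM}, and also \cite{DS}. We keep this known argument, but apply it only to eigenvectors, which removes the need for Schur's Lemma.

The substance of Theorem~\ref{thm:A} is the converse. In \cite{BM}, which contains the only earlier proof that we know, an integral inequality is extended from spherical harmonics to all polynomials by Schur orthogonality, and then to smooth functions by density. It is finally contradicted by smoothing a specially designed Lipschitz function. All of these steps are replaced here by one identity: if $u,v\in\R^n$ are orthonormal and $\zeta=(u+\ii v)/\sqrt2$, then $\zeta^{\otimes p}$ is a traceless unit tensor, and
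\begin{equation}\label{eq:key}
\big\langle \K_p(R)\,\zeta^{\otimes p},\zeta^{\otimes p}\big\rangle
=p(p-1)\sec_R(u\wedge v)+\tfrac p2\big(\!\Ric_R(u,u)+\Ric_R(v,v)\big).
\end{equation}
For large $p$, the sectional curvature dominates.

Recovering a classical quantity from expectations in powers of a highest weight vector, such as $\zeta^{\otimes p}$, is the coherent state method of Lieb~\cite{Lieb}, Gilmore~\cite{Gilmore}, and Simon~\cite{Simon}, although we use none of their results. Moreover, the real part of $\zeta^{\otimes p}$ already occurs in \cite[Sec.~5]{BM}, where it is paired with three particular curvature operators to determine the constants in Theorem~\ref{thm:C} below. Our contribution is to evaluate \eqref{eq:key} for arbitrary $R$, and to observe that this proves Theorem~\ref{thm:A}.

Because \eqref{eq:key} is exact, it also measures how much a single degree detects. This gives a rate of convergence for the outer approximations to $\sec\geq k$ studied by Bettiol, Kummer, and Mendes~\cite{BKM}.

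\begin{maincor}\label{cor:B}
Let $\kappa_-$ and $\kappa_+$ be the minimum and maximum of $\sec_R$. For every $p\geq2$, the smallest eigenvalue $\lambda_p$ of $\K_p(R)$ satisfies
\[
\kappa_-\leq\frac{\lambda_p}{p(p+n-2)}\leq\kappa_-+\frac{n-2}{p+n-2}\,(\kappa_+-\kappa_-).
\]
The constant $\frac{n-2}{p+n-2}$ is optimal for all $n\geq3$ and $p\geq2$.
\end{maincor}

The second algebraic result of \cite{BM} expresses curvature terms through the Kulkarni--Nomizu product $\owedge$ and a symmetric counterpart $\ovee$ introduced there. It involves the scalar, traceless Ricci, Weyl, and totally skew parts of $R$, denoted by $R_{\mathcal U}$, $R_{\mathcal L}$, $R_{\mathcal W}$, and $R_{\wedge^4}$. Definitions are recalled in Section~\ref{sec:KN}.

\begin{mainthm}[{Bettiol--Mendes~\cite[Thm.~B]{BM}}]\label{thm:C}
For all $R\in\Sym^2(\wedge^2\R^n)$ and $p\geq2$,
\begin{align*}
\K_p(R)&=\Big(\tfrac{n+p-2}{n(p-1)}\K_2(R_{\mathcal U})+\tfrac{n+2p-4}{n(p-1)}\K_2(R_{\mathcal L})+\K_2(R_{\mathcal W})\Big)\ovee\tfrac{\g^{p-2}}{(p-2)!},\\
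\K(R,\wedge^p\R^n)&=\Big(\tfrac{2(n-p)}{p-1}R_{\mathcal U}+\tfrac{n-2p}{p-1}R_{\mathcal L}-2R_{\mathcal W}+4R_{\wedge^4}\Big)\owedge\tfrac{\g^{p-2}}{(p-2)!}.
\end{align*}
\end{mainthm}

When $R_{\wedge^4}=0$, the second formula is due to Bourguignon~\cite[Prop.~8.6]{Bourguignon} and Labbi~\cite{Labbi}. The proof in \cite{BM} computes multiplicities with the Littlewood--Richardson rule and Littlewood's restriction formula, and then finds the seven coefficients on examples. We obtain both formulae by differentiating $\rho(e^{tX})$ twice.

Section~\ref{sec:terms} recalls the definition of the curvature term. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:sec}. The proof of Theorem~\ref{thm:C}, on which these do not depend, is in Section~\ref{sec:KN}.

\subsection*{Conventions}
We assume $n\geq2$, and write $\{e_i\}$ for the standard basis of $\R^n$. The bivectors $e_i\wedge e_j$, $i<j$, are orthonormal, and $\wedge^2\R^n$ is identified with $\mathfrak{so}(n)$ so that $\langle X,u\wedge v\rangle=\langle u,Xv\rangle$. For a self-adjoint endomorphism $R$ of $\wedge^2\R^n$, we put $R(u,v,w,z)=\langle R(u\wedge v),w\wedge z\rangle$. Then $\sec_R(u\wedge v)=R(u,v,u,v)$ for orthonormal $u,v$, and $\Ric_R(u,v)=\sum_iR(e_i,u,e_i,v)$. The first Bianchi identity plays no role before Section~\ref{sec:KN}. The symbols $\succeq0$ and $\preceq0$ mean positive- and negative-semidefinite.

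The space $\Sym^p_0\R^n\subset(\R^n)^{\otimes p}$ consists of the symmetric tensors whose contractions vanish, and carries the inner product of $(\R^n)^{\otimes p}$. We also view a symmetric tensor $\varphi$ as the homogeneous polynomial $\varphi(x)=\langle\varphi,x^{\otimes p}\rangle$. Traceless tensors are then harmonic polynomials, and $A\in\O(n)$ acts by $\varphi\mapsto\varphi\circ A^{-1}$.

\section{Curvature terms}\label{sec:terms}

Given an orthonormal basis $\{X_a\}$ of $\mathfrak{so}(n)$, the curvature term of $\rho$ is
\begin{equation}\label{eq:K}
\K(R,\rho)=-\sum_{a,b}\langle RX_a,X_b\rangle\,\dd\rho(X_a)\,\dd\rho(X_b).
\end{equation}
It is self-adjoint, linear in $R$, and independent of the basis. From now on, we choose $\{X_a\}$ to diagonalize $R$, with $RX_a=\nu_aX_a$. For all $u,v\in\R^n$, we then have
\begin{equation}\label{eq:sums}
\sum_a\nu_a\langle u,X_av\rangle^2=R(u,v,u,v),\qquad
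\sum_a\nu_a\|X_av\|^2=\Ric_R(v,v).
\end{equation}
The first identity is the expansion of $u\wedge v$ in the basis $\{X_a\}$, and the second follows by summing over $u=e_1,\dots,e_n$. Since $\dd\rho(X_a)$ is skew-adjoint,
\begin{equation}\label{eq:form}
\langle\K(R,\rho)\varphi,\varphi\rangle=\sum_a\nu_a\|\dd\rho(X_a)\varphi\|^2.
\end{equation}
Note that \eqref{eq:form} holds for \emph{every} $\O(n)$-invariant inner product, and for its Hermitian extension to the complexified representation.

\section{Detecting sectional curvature bounds}\label{sec:sec}

We first establish \eqref{eq:key}, from which Theorem~\ref{thm:A} quickly follows.

\begin{proposition}\label{prop:null}
Let $u,v\in\R^n$ be orthonormal and $\zeta=(u+\ii v)/\sqrt2$. For every $p\geq2$, the tensor $\zeta^{\otimes p}$ is a unit vector in $\Sym^p_0\R^n\otimes\mathbb C$ that satisfies \eqref{eq:key}.
\end{proposition}

\begin{proof}
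The symmetric tensor $\zeta^{\otimes p}$ has unit length because $\sum_i|\zeta_i|^2=1$, and is traceless because $\sum_i\zeta_i^2=0$. For $X\in\mathfrak{so}(n)$, the Leibniz rule gives
\[
\dd\rho(X)\zeta^{\otimes p}=\sum_{j=1}^p\zeta^{\otimes(j-1)}\otimes X\zeta\otimes\zeta^{\otimes(p-j)}.
\]
Its squared norm has $p$ diagonal terms and $p(p-1)$ mixed terms, namely
\begin{align*}
\|\dd\rho(X)\zeta^{\otimes p}\|^2&=p\,\|X\zeta\|^2+p(p-1)\,|\langle X\zeta,\zeta\rangle|^2\\
&=\tfrac p2\big(\|Xu\|^2+\|Xv\|^2\big)+p(p-1)\,\langle u,Xv\rangle^2,
\end{align*}
as $X$ is real and skew. Substitute this in \eqref{eq:form} and use \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
After replacing $R$ with $R-k\id$ or $k\id-R$, we must show that $\sec_R\geq0$ if and only if $\K_p(R)\succeq0$ for every $p\geq2$.

If every $\K_p(R)$ is positive-semidefinite, then \eqref{eq:key} is nonnegative. Dividing it by $p^2$ and letting $p\to\infty$ gives $\sec_R(u\wedge v)\geq0$ for all orthonormal $u,v$.

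Now suppose $\sec_R\geq0$, and let $\varphi\neq0$ be an eigenvector of $\K_p(R)$ with eigenvalue $\lambda$. Viewing $\varphi$ as a polynomial, we have
\[
(\dd\rho(X)\varphi)(x)=\tfrac{\dd}{\dd t}\,\varphi(e^{-tX}x)\big|_{t=0}=\langle x,X\nabla\varphi(x)\rangle.
\]
Hence \eqref{eq:form}, applied to the inner product of $L^2(S^{n-1})$, and \eqref{eq:sums} give
\[
\lambda\int_{S^{n-1}}\varphi^2=\sum_a\nu_a\int_{S^{n-1}}\langle x,X_a\nabla\varphi\rangle^2=\int_{S^{n-1}}R(x,\nabla\varphi,x,\nabla\varphi)\geq0.
\]
So the self-adjoint operator $\K_p(R)$ has no negative eigenvalue.
\end{proof}

\begin{remark}
The proof shows that ``every $p\geq2$'' in Theorem~\ref{thm:A} may be replaced with ``infinitely many $p$''.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The operator $\K_p(\id)=-\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2$ is the Laplacian of $S^{n-1}$ acting on spherical harmonics of degree $p$, so it is multiplication by $c_p=p(p+n-2)$. Thus, Theorem~\ref{thm:A} with $k=\kappa_-$ gives $\lambda_p\geq c_p\kappa_-$. Next, choose orthonormal $u,v$ with $\sec_R(u\wedge v)=\kappa_-$. Both $\Ric_R(u,u)$ and $\Ric_R(v,v)$ are at most $\kappa_-+(n-2)\kappa_+$, so Proposition~\ref{prop:null} gives the upper bound:
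\[
\lambda_p\leq p^2\kappa_-+p(n-2)\kappa_+=c_p\kappa_-+p(n-2)(\kappa_+-\kappa_-).
\]

For optimality, let $n\geq3$, and let $R$ be the orthogonal projection onto the complement of $E=e_1\wedge e_2$. This is the curvature operator of a metric at a point, as it is diagonal in the basis $\{e_i\wedge e_j\}$ and therefore satisfies the Bianchi identity. It has $\kappa_-=0$, $\kappa_+=1$, and $\K_p(R)=c_p\id+\dd\rho(E)^2$. On $(\R^n)^{\otimes p}$, the operator $\dd\rho(E)$ is a sum of $p$ operators of norm $1$. Hence $\lambda_p\geq c_p-p^2=p(n-2)$, and the upper bound is attained.
\end{proof}

\section{Kulkarni--Nomizu formulae}\label{sec:KN}

In this section, we treat exterior and symmetric powers simultaneously in order to prove Theorem~\ref{thm:C}.

\subsection{The products}
Let $V^p$ stand for either $\wedge^p\R^n$ or $\Sym^p\R^n$, and write the exterior or symmetric product as juxtaposition. As in \cite{BM}, the standard basis of $\wedge^p\R^n$ is orthonormal, and the inner product of $\Sym^p\R^n$ is now rescaled by $p!$, so that the monomial $e_1^{\ell_1}\cdots e_n^{\ell_n}$ has squared norm $\ell_1!\cdots\ell_n!$. This does not affect \eqref{eq:K}. We regard $\alpha\otimes\beta$ as the endomorphism $\varphi\mapsto\langle\beta,\varphi\rangle\alpha$ of $V^p$. The rule
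\[
(\alpha\otimes\beta)\cdot(\gamma\otimes\delta)=\alpha\gamma\otimes\beta\delta
\]
makes $\bigoplus_p\End(V^p)$ a commutative associative algebra. Powers of endomorphisms in this section refer to this product, and composition is written $\circ$. We put $\g=\sum_ie_i\otimes e_i$.

For exterior powers, this product is $\owedge$. For symmetric powers, recall that the orthogonal complement of $\Sym^p_0\R^n$ consists of the multiples of $r^2=\sum_ie_i^2$. The tensors $\alpha\otimes\beta$ in which $r^2$ divides $\alpha$ or $\beta$ span an ideal. Orthogonal projection in both factors identifies the quotient with $\bigoplus_p\End(\Sym^p_0\R^n)$, and the induced product is $\ovee$.

\begin{proposition}\label{prop:KN}
Write $R_{ijkl}=R(e_i,e_j,e_k,e_l)$. For all $p\geq2$,
\begin{equation}\label{eq:KN}
\K(R,V^p)=\Big(\frac{\Ric_R\cdot\,\g}{p-1}+Q_R\Big)\cdot\frac{\g^{p-2}}{(p-2)!},\qquad
Q_R=-\sum_{i,j,k,l}R_{ijkl}\,e_ie_k\otimes e_je_l.
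\end{equation}
\end{proposition}

\begin{proof}
We start from a classical identity of multilinear algebra, cf.~\cite{Greub}: for $A=\sum_iAe_i\otimes e_i\in\O(n)$,
\[
A^p=\sum_{i_1,\dots,i_p}\rho(A)(e_{i_1}\cdots e_{i_p})\otimes e_{i_1}\cdots e_{i_p}=p!\,\rho(A).
\]
Indeed, each monomial $\alpha$ in the orthogonal basis of $V^p$ arises, up to sign, from exactly $p!/\|\alpha\|^2$ index sequences. Set $A=e^{tX}$ and differentiate twice at $t=0$:
\[
\dd\rho(X)\circ\dd\rho(X)=\frac{(X\circ X)\cdot\g^{p-1}}{(p-1)!}+\frac{X\cdot X\cdot\g^{p-2}}{(p-2)!}.
\]
Now take $X=X_a$, multiply by $-\nu_a$, and sum. We have $-\sum_a\nu_aX_a\circ X_a=\Ric_R$ by \eqref{eq:sums}, and $-\sum_a\nu_aX_a\cdot X_a=Q_R$ because $\sum_a\nu_a(X_a)_{ij}(X_a)_{kl}=R_{ijkl}$.
\end{proof}

\subsection{The four components}
In the standard decomposition $R=R_{\mathcal U}+R_{\mathcal L}+R_{\mathcal W}+R_{\wedge^4}$, the first three summands satisfy the Bianchi identity, the last is totally skew, and the last two have zero Ricci tensor. The first two have the form $h\owedge\g$, where the symmetric matrix $h$ is respectively a multiple of $\g$ or traceless, and
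\begin{equation}\label{eq:hg}
(h\owedge\g)_{ijkl}=h_{ik}\delta_{jl}+h_{jl}\delta_{ik}-h_{il}\delta_{jk}-h_{jk}\delta_{il}.
\end{equation}
The Ricci tensor of \eqref{eq:hg} is $(n-2)h+(\tr h)\g$. This equals $mh$, with $m=2n-2$ for $R_{\mathcal U}$ and $m=n-2$ for $R_{\mathcal L}$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By linearity, we may assume that $R$ has only one component.

For exterior powers, $R=\frac14\sum R_{ijkl}\,e_ie_j\otimes e_ke_l$, while relabeling indices gives
\[
Q_R=-\tfrac12\sum(R_{ikjl}-R_{iljk})\,e_ie_j\otimes e_ke_l.
\]
The term in parentheses is $R_{ijkl}$ if the Bianchi identity holds, and $-2R_{ijkl}$ if $R$ is totally skew. Accordingly, $Q_R=-2R$ or $Q_R=4R$. By \eqref{eq:KN}, the coefficients of $R_{\mathcal W}$ and $R_{\wedge^4}$ are therefore $-2$ and $4$. For $R=h\owedge\g$, the coefficient is $\frac m{p-1}-2$, which is $\frac{2(n-p)}{p-1}$ for $R_{\mathcal U}$ and $\frac{n-2p}{p-1}$ for $R_{\mathcal L}$.

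For symmetric powers, we read \eqref{eq:KN} in the quotient algebra, where its left side becomes $\K_p(R)$. If $R=R_{\wedge^4}$, then $\Ric_R$ and $Q_R$ vanish, the latter because $e_ie_k=e_ke_i$. If $R=R_{\mathcal W}$, then $\Ric_R=0$ and so $Q_R=\K_2(R)$, giving the coefficient $1$. Finally, let $R=h\owedge\g$. The first two terms of \eqref{eq:hg} contribute to $Q_R$ tensors with a factor $r^2$, which vanish in the quotient, and each of the last two contributes $h\ovee\g$. Thus
\[
\K_p(R)=\Big(\frac m{p-1}+2\Big)\,h\ovee\g\ovee\frac{\g^{p-2}}{(p-2)!},\qquad \K_2(R)=(m+2)\,h\ovee\g.
\]
The coefficient of $\K_2(R)$ is therefore $\frac{m+2p-2}{(m+2)(p-1)}$, which is $\frac{n+p-2}{n(p-1)}$ for $R_{\mathcal U}$ and $\frac{n+2p-4}{n(p-1)}$ for $R_{\mathcal L}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} R.~G. Bettiol, M.~Kummer, and R.~A.~E. Mendes, \emph{Convex algebraic geometry of curvature operators}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021), 200--228. arXiv:1908.03713.

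\bibitem{BM} R.~G. Bettiol and R.~A.~E. Mendes, \emph{Sectional curvature and Weitzenb\"ock formulae}, Indiana Univ. Math. J. \textbf{71} (2022), 1209--1242. arXiv:1708.09033.

\bibitem{Bourguignon} J.-P. Bourguignon, \emph{Les vari\'et\'es de dimension $4$ \`a signature non nulle dont la courbure est harmonique sont d'Einstein}, Invent. Math. \textbf{63} (1981), 263--286.

\bibitem{DS} N.~S. Dairbekov and V.~A. Sharafutdinov, \emph{On conformal Killing symmetric tensor fields on Riemannian manifolds}, Siberian Adv. Math. \textbf{21} (2011), 1--41.

\bibitem{Gilmore} R.~Gilmore, \emph{The classical limit of quantum nonspin systems}, J. Math. Phys. \textbf{20} (1979), 891--893.

\bibitem{Greub} W.~Greub, \emph{Multilinear algebra}, 2nd ed., Springer, New York, 1978.

\bibitem{HMS} K.~Heil, A.~Moroianu, and U.~Semmelmann, \emph{Killing and conformal Killing tensors}, J. Geom. Phys. \textbf{106} (2016), 383--400. arXiv:1512.03734.

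\bibitem{Hitchin} N.~Hitchin, \emph{A note on vanishing theorems}, in Geometry and analysis on manifolds, Progr. Math. \textbf{308}, Birkh\"auser, 2015. arXiv:1408.0885.

\bibitem{Labbi} M.-L. Labbi, \emph{On Weitzenb\"ock curvature operators}, Math. Nachr. \textbf{288} (2015), 402--411. arXiv:math/0607521.

\bibitem{Lieb} E.~H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{Simon} B.~Simon, \emph{The classical limit of quantum partition functions}, Comm. Math. Phys. \textbf{71} (1980), 247--276.

\end{thebibliography}

\end{document}
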